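\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\af}{\mathbb A}
\newcommand{\ff}{\mathbb F}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
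\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}

\title[Moduli of 't Hooft bundles on the flag threefold]{Moduli of 't Hooft bundles on the flag threefold: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the theorem of Antonelli, Malaspina, Marchesi and Pons-Llopis on moduli of 't Hooft bundles of charge $k\ge2$ on the flag threefold. Two of its clauses are false: the moduli space of $h_i$-'t Hooft bundles is not smooth, and the special bundles are not precisely the singular points of the 't Hooft locus. We give explicit counterexamples, prove corrected versions of these clauses, and give a short proof of all the others. We also show that the number of components of the $h_i$-'t Hooft locus equals the number of partitions of $k$. The proof projects the associated curves to a line and needs no classification of multiple structures.
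\end{abstract}

\maketitle

\section{Introduction}

The Atiyah--Ward correspondence \cite{AW} turns instantons on the four-sphere into algebraic vector bundles on $\pp^3$. The most accessible ones are the 't Hooft bundles, which acquire a section after a single twist and can therefore be studied through curves (cf.\ \cite{Ha,HN,BeFr}). By \cite{Hi}, the only other projective twistor space is the flag threefold $F\subset\pp^2\times\pp^{2\vee}$.

Let $\pi_1,\pi_2$ be the projections of $F$ and $h_1,h_2$ the pullbacks of a line. Following \cite{MMP}, let $MI(k)$ be the moduli space of rank two bundles $\sE$ on $F$, $\mu$-stable with respect to $h_1+h_2$, such that
\[
c_1(\sE)=0,\qquad c_2(\sE)=kh_1h_2,\qquad H^1(\sE(-h_1-h_2))=0 .
\]
The \emph{$h_i$-'t Hooft bundles} are those with $H^0(\sE(h_i))\ne0$. They form a closed subset $MI^i(k)$. Put $MI_H(k)=MI^1(k)\cup MI^2(k)$. The points of $MI_s(k)=MI^1(k)\cap MI^2(k)$ are the \emph{special} bundles.

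The main theorem of \cite{AMMP} (Theorem 2; we use the arXiv numbering) makes three assertions for $k\ge2$. First, $MI_s(k)$ has two irreducible components, which are smooth of dimensions $2k+7$ and $4k+4$. Second, $MI^i(k)$ is smooth and consists of at least $k$ components of dimension $5k+2$. Third, $\Sing MI_H(k)=MI_s(k)$.

This theorem cannot be proved as stated, because the smoothness of $MI^i(k)$ and the last equality are false. We prove everything else, together with corrections of these two clauses. All parameter spaces carry their reduced structure, and $p(k)\ge k$ is the number of partitions of $k$.

\begin{theoremint}\label{tMain}
Let $k\ge2$ and $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item $MI_s(k)$ has exactly two irreducible components $MI'_s(k)$ and $MI''_s(k)$. Both are smooth, of dimensions $2k+7$ and $4k+4$ respectively.
\item $MI^i(k)$ has exactly $p(k)$ irreducible components, all of dimension $5k+2$. It is smooth at $\sE$ whenever the zero locus of the section of $\sE(h_i)$ contains no fibre of $\pi_j$.
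\item $MI_H(2)$ is singular along $MI_s'(2)$, and for $k\ge3$
\[
\Sing MI_H(k)=MI_s(k)\cup\Sing MI^1(k)\cup\Sing MI^2(k).
\]
\end{enumerate}
\end{theoremint}

\begin{theoremint}\label{tFalse}
For every $k\ge2$, two irreducible components of $MI^i(k)$ meet, so $MI^i(k)$ is singular. Moreover $\Sing MI_H(k)\neq MI_s(k)$.
\end{theoremint}

For $k=2$ the last inequality is already implicit in \cite[Remark 8.5]{AMMP}. The rest of Theorem \ref{tFalse} comes from non-reduced curves with reducible support, which are missing from \cite[Theorem 5.6]{AMMP}.

The approach of \cite{AMMP}, since applied to $\pp^1\times\pp^1\times\pp^1$ in \cite{AM}, classifies multiple structures on rational curves and computes their normal bundles. It then goes through the singular sextic del Pezzo surfaces and joins configurations of curves by explicit paths. We replace these steps by one observation. The structure sheaf of the curve of a 't Hooft bundle has trivial direct image on $\pp^1$, so the curve is the graph of one rational function with coefficients in a finite algebra. Near the special curves, the Hilbert scheme is then defined by the single condition that a polynomial $g(t)$ divides a composition $P(\zeta(t))$.

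The reduction to curves, the two families of special curves and the use of the first infinitesimal neighbourhood in Proposition \ref{pComponents} are taken from \cite{AMMP}, but we rely on no result of that paper. The triviality of the direct image is the familiar characterization of Ulrich sheaves \cite{ES}, and the use of $\sT^1$ in Corollary \ref{cSmooth} follows \cite{HH}.

The paper is organized as follows. Section \ref{sCurves} passes from bundles to curves, and Section \ref{sExample} contains the counterexample. Section \ref{sHilbert} describes the Hilbert scheme and Section \ref{sSpecial} its special locus. Both theorems are deduced in Section \ref{sModuli}.

\section{The flag threefold and the curves of 't Hooft bundles}\label{sCurves}

In this section we translate the problem into one about curves. We work over $\cc$, fix $k\geq2$ and, by symmetry, consider $MI^1(k)$.

The equation of $F$ is $x_0y_0+x_1y_1+x_2y_2=0$. Write $\sO(a,b)=\sO(ah_1+bh_2)$, so that $\omega_F=\sO(-2,-2)$. The bundle $\sO(a,b)$ has sections only if $a,b\ge0$, and it is acyclic if $(a+1)(b+1)(a+b+2)=0$ (cf.\ \cite[Proposition 2.4]{MMP}). The \emph{bidegree} of a curve $D$ is $(Dh_1,Dh_2)$. The fibres of $\pi_1$ and $\pi_2$ have bidegrees $(0,1)$ and $(1,0)$.

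A flag with $x_0\ne0$ is given by its point $\bx=(x_1/x_0,x_2/x_0)$ and the slope $t=-y_1/y_2$ of its line. Thus $\{x_0\ne0\}=\af^2\times\pp^1$. For $\ba\in\af^2$ and a rational function $\varphi$ of degree $d$ with $\varphi(\infty)=0$, the equation
\[
\bx=\ba+\varphi(t)\,(1,t)
\]
defines a smooth rational curve $C(\ba,\varphi)\subset F$ of bidegree $(d,1)$. All its lines pass through $\ba$, which we call its \emph{centre}. An integral curve of bidegree $(d,1)$ is mapped by $\pi_2$ isomorphically onto a pencil of lines, so it has this form in general coordinates. These curves form an irreducible family of dimension $2d+2$.

\begin{definition}
A locally complete intersection curve $Y\subset F$ of bidegree $(k,k+1)$ is \emph{admissible} if
\begin{equation}\label{eAdm}
\sO_Y(0,-1)\ \text{is acyclic}\qquad\text{and}\qquad\omega_Y\cong\sO_Y(0,-2).
\end{equation}
\end{definition}

The first condition gives $h^1(\sO_Y)=0$ and $h^0(\sO_Y)=k+1$. Hence admissible curves form an open subset $H$ of the Hilbert scheme. Since $\det\sN_Y=\sO_Y(2,0)$, the standard estimate for locally complete intersections (cf.\ \cite{Se}) reads
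\begin{equation}\label{eLower}
\dim_YH\ge\chi(\sN_Y)=4k+2 .
\end{equation}
For a partition $\bar d$ of $k$, written $k=d_0+\dots+d_k$ with $d_i\ge0$, let $H_{\bar d}\subset H$ consist of the disjoint unions of smooth rational curves of bidegrees $(d_i,1)$. It is non-empty, because general translates of curves in $F$ are disjoint. The sets $H_{\bar d}$ are open, irreducible and pairwise disjoint, so \emph{their closures are $p(k)$ distinct components of $H$}, of dimension $4k+2$.

Since $\sO(-2,0)$ is acyclic, Serre's correspondence (cf.\ \cite{Ha,Ar}) identifies the extensions
\begin{equation}\label{eSerre}
0\to\sO(-1,0)\to\sE\to\sI_Y(1,0)\to0
\end{equation}
with the sections of $\omega_Y(0,2)$, and $\sE$ is locally free exactly when the section vanishes nowhere. So every admissible $Y$ is the zero scheme of a section of $\sE(1,0)$, for a bundle $\sE$ with $c_1=0$ and $c_2=kh_1h_2$.

\begin{lemma}\label{lScroll}
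Let $Y$ be admissible and $T\in|h_i|$. Let $D$ be the largest divisor of $T$ contained in $Y$, and $(d_1,d_2)$ its bidegree.
\begin{enumerate}
\item[(a)] If $i=1$, then $d_1<k$, and either $d_1=0$ or $d_2\le1$.
\item[(b)] If $i=2$, then $\min(d_1,d_2)\le1$ and $(d_2-1)(d_2+1-2d_1)\le k$.
\item[(c)] $Y$ lies on no member of $|h_1|$, $|h_2|$ or $|2h_1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $T\cong\ff_1$, a class of bidegree $(e_1,e_2)$ is effective if and only if $e_1,e_2\ge0$, and its square is $e_i(2e_j-e_i)$. As $\sO_D$ is a quotient of $\sO_Y$, we have $H^1(\sO_D(0,-1))=0$. Hence $H^2(\sO_T(-D-h_2))=0$, that is, $K_T+h_2+D$ is not effective. This class has bidegree $(d_1-i,d_2-2)$, so $d_1<i$ or $d_2<2$.

Next, $\sE|_T(h_1-D)$ has a section with finitely many zeros, so its second Chern class $k+(D-h_1)^2$ is non-negative. For $i=2$ this is the inequality in (b). For $i=1$ it reads $d_1(d_1+2-2d_2)\le k$, which gives $d_1^2\le k$ when $d_2\le1$. This proves (a) and (b), and shows that $Y\not\subset T$.

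If $Y\subset T+T'$, the ideal $(\sI_Y:\sI_T)$ defines a \emph{residual} divisor $D'\subset Y$ of $T'$, with $[Y]=[D]+[D']$. For $T,T'\in|h_1|$ both divisors satisfy (a), so their bidegrees cannot add up to $(k,k+1)$. Finally, suppose that $Y$ lies on the ruled surface $\pi_1^{-1}(\text{smooth conic})$. Its canonical bundle is $\sO(0,-2)$, so $Y^2=0$ by adjunction. But the bidegree forces $2Y\equiv h_1+kh_2$ numerically, whence $Y^2>0$.
\end{proof}

\begin{proposition}\label{pSerre}
Taking zero schemes defines a smooth surjective morphism $\rho\colon MI^1(k)\to H$ with irreducible fibres of dimension $k$. If $Y=\rho(\sE)$, then $h^0(\sI_Y(1,1))=h^0(\sE(0,1))\le1$.
\end{proposition}

\begin{proof}
Let $\sE\in MI^1(k)$. By stability a non-zero section of $\sE(1,0)$ vanishes along a curve $Y$. This gives \eqref{eSerre} and $\omega_Y\cong\sO_Y(0,-2)$. Moreover $H^0(\sO_Y(0,-1))\cong H^1(\sE(-1,-1))$, and $H^1(\sO_Y(0,-1))$ is its dual. So $Y$ is admissible, and $h^0(\sE(1,0))=1$ by Lemma \ref{lScroll}(c).

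Conversely, let $Y$ be admissible and $\sE$ a bundle as in \eqref{eSerre}. The same isomorphism gives $H^1(\sE(-1,-1))=0$. Lemma \ref{lScroll}(c) gives $H^0(\sE(a,b))=0$ for $a+b\le0$, so $\sE$ is stable.

As $h^0(\sE(1,0))$ and $h^0(\omega_Y(0,2))$ are constant, both constructions work in families. They identify $MI^1(k)$ with the set of nowhere vanishing sections in the $\pp^k$-bundle over $H$ with fibres $\pp H^0(\omega_Y(0,2))$. The last equality follows from \eqref{eSerre}, and the bound holds by symmetry.
\end{proof}

\section{Multiple curves with reducible support}\label{sExample}

In this section we construct a point lying on two components of $H$.

Let $g=\prod_{i=1}^n(t-t_i)$ have $n\geq1$ distinct roots, and put
\[
\psi=\frac{g'}{g}=\sum_{i=1}^n\frac1{t-t_i},\qquad \xi(t)=(0,1)+\psi(t)(1,t).
\]
The vector $g\xi=(g',g+tg')$ has degree $n$ and no zeros, so it spans a subbundle $\sO_{\pp^1}(-n)\subset\sO_{\pp^1}^{\oplus2}$. The total space of this subbundle is a smooth surface $\Sigma\subset\af^2\times\pp^1\subset F$. Its zero section is the line $C=\pi_1^{-1}(0)$, and $C^2=-n$. Its fibre over $t_i$ is spanned by $(1,t_i)$, so the closure $L_i$ of that fibre is a fibre of $\pi_2$. Let $Y_n\subset F$ be the closure of the divisor
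\[
2C+L_1+\dots+L_n
\]
of $\Sigma$. It is a locally complete intersection of bidegree $(n,2)$.

\begin{proposition}\label{pExample}
The curve $Y_n$ satisfies \eqref{eAdm}. For each $0\le d\le n$, it is a flat limit of disjoint unions of two smooth rational curves of bidegrees $(d,1)$ and $(n-d,1)$.
\end{proposition}

\begin{proof}
Let $\Gamma=C+\sum L_i$. Since $C\cdot\Gamma=0$ on $\Sigma$, there are exact sequences
\[
0\to\sO_C\to\sO_{Y_n}\to\sO_\Gamma\to0,\qquad
0\to\textstyle\bigoplus_i\sO_{L_i}(-1)\to\sO_\Gamma\to\sO_C\to0 .
\]
As $h_2C=1$ and $h_2L_i=0$, the sheaf $\sO_{Y_n}(0,-1)$ is acyclic. Also $H^1(\sO_{Y_n})=0$, so a line bundle on $Y_n$ is determined by its degrees on the components. By adjunction $\omega_{Y_n}$ has degree $-2+C\cdot\Gamma=-2$ on $C$ and degree $-2+2=0$ on each $L_i$. Hence $\omega_{Y_n}\cong\sO_{Y_n}(0,-2)$.

Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the sum of the first $d$ terms. For $\epsilon\ne0$ consider
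\[
C\bigl((0,0),-\epsilon\psi_1\bigr)\cup C\bigl((0,\epsilon),\epsilon\psi_2\bigr).
\]
Its two points of slope $t$ differ by $\epsilon\xi(t)\ne0$, except for $t=t_i$, where exactly one of them is at infinity. So the union is disjoint. Over $g\ne0$ it is given by $\bx=-\epsilon\psi_1(t)(1,t)+s\xi(t)$ with $s(s-\epsilon)=0$, and it tends to $2C\subset\Sigma$ as $\epsilon\to0$. Putting $t=t_i+c\epsilon$ shows that the flat limit also contains $L_i$. Since $Y_n$ has no embedded points, the limit contains $Y_n$. Both curves have bidegree $(n,2)$ and $\chi(\sO)=2$, so they coincide.
\end{proof}

\begin{corollary}\label{cExample}
The union $Y$ of $Y_k$ and $k-1$ general fibres of $\pi_1$ is admissible and lies on two components of $H$. If $k\ge3$, then $H^0(\sI_Y(1,1))=0$.
\end{corollary}

\begin{proof}
Taking $d=0$ and $d=1$, we see that $Y$ lies in the closures of $H_{(k)}$ and $H_{(k-1,1)}$. Suppose $k\ge3$ and $Y\subset S\in|h_1+h_2|$. The surface $T=\{y_0=0\}$ contains $\Gamma$, of bidegree $(k,1)$, whereas $S\cdot T$ has bidegree $(2,1)$. So $S=T+\pi_1^{-1}(\ell)$ for a line $\ell$. Neither $2C$ nor the added fibres lie in $T$. Hence $\ell$ contains the origin and $k-1$ general points, which is absurd.
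\end{proof}

\begin{remark}
The curve $Y_1$ contradicts \cite[Lemma 5.5]{AMMP}. The proof given there infers that an extension \eqref{eSerre} is locally free from the fact that it does not split. On a non-reduced curve, however, a non-zero section of $\omega_Y(0,2)\cong\sO_Y$ may be nilpotent.
\end{remark}

\section{Description of the Hilbert scheme of admissible curves}\label{sHilbert}

In this section we write an admissible curve as the graph of a rational function. This yields first the components of $H$, and then explicit charts.

\subsection{A global description}
Call the coordinates \emph{adapted} to $Y$ if $W=Y\cap\{x_0=0\}$ is finite, hence of length $k$, and $y_2\neq0$ on $W$. General coordinates are adapted. Then $Y$ misses the line $y_1=y_2=0$, so the slope is a morphism $f\colon Y\to\pp^1$. It contracts only fibres of $\pi_2$. Put $A=H^0(\sO_Y)$ and $Z=\Spec A$.

By \eqref{eAdm} and the Leray spectral sequence, the finitely supported sheaf $R^1f_*\sO_Y$ vanishes and $(f_*\sO_Y)(-1)$ is acyclic. An acyclic sheaf on $\pp^1$ is a sum of copies of $\sO_{\pp^1}(-1)$. Therefore
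\begin{equation}\label{eKey}
f_*\sO_Y=A\otimes\sO_{\pp^1},\qquad R^1f_*\sO_Y=0 .
\end{equation}
Thus $Y\to Z\times\pp^1$ is an isomorphism over the open set of $\pp^1$ where $f$ is finite. In particular $f^{-1}(t)\cong Z$ for general $t$, and $Z$ is a locally complete intersection.

\begin{corollary}\label{cSmooth}
If $Y$ contains no fibre of $\pi_2$, then $H$ is smooth at $Y$.
\end{corollary}

\begin{proof}
Here $Y\cong Z\times\pp^1$. The cokernel of $\sT_F|_Y\to\sN_Y$ is the intrinsic sheaf $\sT^1_Y=T^1_A\otimes\sO_{\pp^1}$, which has no $H^1$. The image is globally generated and $H^1(\sO_Y)=0$, so it has no $H^1$ either. Hence $H^1(\sN_Y)=0$.
\end{proof}

We return to an arbitrary admissible $Y$. By \eqref{eKey} there is a unique $\ba=(a_1,a_2)\in A^2$ with $y_0=-a_1y_1-a_2y_2$ on $Y$. The equation of $F$ becomes $(x_1-a_1x_0)y_1+(x_2-a_2x_0)y_2=0$. So there is a unique $\gamma\in H^0(\sO_Y(1,-1))$ such that
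\begin{equation}\label{eMu}
y_0=-a_1y_1-a_2y_2,\qquad x_1=a_1x_0-\gamma y_2,\qquad x_2=a_2x_0+\gamma y_1 .
\end{equation}
For $x_0=1$ and $(y_1,y_2)=(t,-1)$, this says $\bx=\ba+\gamma\,(1,t)$. Note that $\gamma$ vanishes on every subcurve $\pi_1^{-1}(Z')$ with $Z'$ finite, since $\sO(1,-1)$ has no sections there.

Regard $(y_1:y_2)$ and $(x_0:\gamma)$ as base and fibre coordinates on $\ff_1$. Then \eqref{eMu} defines a morphism $\mu\colon Z\times\ff_1\to F$ through which the inclusion of $Y$ factors. So $Y$ is a closed subscheme of $Z\times\ff_1$. Let $\pi\colon Z\times\ff_1\to Z\times\pp^1$ be the ruling, and let $\sJ$ be the ideal of $W$ in $\{x_0=0\}\cong Z\times\pp^1$.

\begin{lemma}\label{lGraph}
There is a unique homomorphism $\varphi\colon\sJ(1)\to\sO_{Z\times\pp^1}$ such that $Y\subset Z\times\ff_1$ has the equations
\begin{equation}\label{eGraph}
j\gamma=\varphi(j)\,x_0,\qquad j\in\sJ(1).
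\end{equation}
\end{lemma}

\begin{proof}
Let $\sI$ be the ideal of $Y$ in $Z\times\ff_1$. By \eqref{eKey}, $\pi_*\sI=R^1\pi_*\sI=0$. By Castelnuovo--Mumford regularity, $\sI$ is then generated by its linear equations $\pi_*\sI(1,0)\subset\sO x_0\oplus\sO(1)\gamma$. Such an equation is determined by its coefficient of $\gamma$, because $x_0$ is not a zero divisor on $Y$ and $\pi_*\sI=0$. Setting $x_0=0$ shows that these coefficients form $\sJ(1)$.
\end{proof}

\begin{proposition}\label{pComponents}
The closures of the $H_{\bar d}$ are all the components of $H$.
\end{proposition}

\begin{proof}
Suppose first that a point of $Z$, with maximal ideal $\mathfrak m$, has embedding dimension at least two. Let $Y_0$ be the corresponding connected component of $Y$, and $C\subset Y_0$ the integral curve dominating $\pp^1$, of bidegree $(d,1)$. Then $Y$ has embedding dimension three along $C$, so it contains the first infinitesimal neighbourhood $C^{(1)}$. By \eqref{eAdm} we get $H^1(\sN_C^\vee(0,-1))=0$, while $\chi(\sN_C^\vee(0,-1))=-2d$. So $C$ is a fibre of $\pi_1$ and $\gamma$ vanishes on $C^{(1)}$, that is, $\varphi\equiv0$ modulo $\mathfrak m^2$.

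If $W$ met $Y_0$ at a point $w$, all the equations \eqref{eGraph} would vanish to order two at the point $\gamma=0$ of the fibre of $\pi$ through $w$. The embedding dimension of $Y$ there would be at least four, which is impossible in $F$. So $W\cap Y_0=\emptyset$, and $Y_0$ is the preimage under $\pi_1$ of a finite subscheme of $\af^2$. Such a subscheme is smoothable \cite{Fo}. Hence, for the general curve in any component of $H$, the algebra $A$ has a generator $z$, say $A=\cc[z]/(P)$ with $P$ monic.

We count the pairs $(Y,z)$ with given $P$. They are determined by $\ba$, $W$ and $\varphi$. There are $2k+2$ parameters for $\ba$. The subschemes of the plane of length $m$ supported at a given point depend on $m-1$ parameters \cite{Br}. Since $W$ is supported on the lines $P(z)=0$ of the $(z,t)$-plane, it depends on at most $k$. Finally $\Hom(\sJ(1),\sO)=\Ext^1(\sO_W,\sO(-1))$ has dimension $k$, by duality on the Gorenstein curve $Z\times\pp^1$. The total is at most $4k+2$.

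By \eqref{eLower}, the pairs over a component of $H$ depend on at least $(4k+2)+(k+1)$ parameters. So for a general pair $P$ is general, and $Z$ is reduced. By \eqref{eGraph}, $Y$ is then a disjoint union of $k+1$ curves $g_i(t)\gamma=\Phi_i(t)x_0$ with $\deg\Phi_i<\deg g_i$. They become smooth after perturbing the $\Phi_i$.
\end{proof}

\subsection{A local description}
Fix coordinates. Let $U$ be the space of pairs $(Y,z)$ such that the coordinates are adapted to $Y$, the function $t$ embeds $W$ in $\af^1$, and $z$ generates $A$. It is open in the vector bundle over $H$ with fibres $A$. Since $t=x_2/x_1$ on $W$, the second condition means that $\pi_1$ embeds $W$.

Let $\sD$ be the space of tuples $(P,a_1,a_2,g,\zeta,r)$ of the following kind. The polynomials $P\in\cc[z]$ and $g\in\cc[t]$ are monic of degrees $k+1$ and $k$, the polynomials $a_1,a_2\in\cc[z]$ have degree $\le k$, the polynomials $\zeta,r\in\cc[t]$ have degree $<k$, and
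\[
P(\zeta(t))\equiv0\pmod{g(t)} .
\]
For such a tuple define $\Phi(z,t)$ by
\begin{equation}\label{ePhi}
\Phi\equiv r\,\frac{P(z)-P(\zeta)}{z-\zeta}\pmod g,\qquad\deg_t\Phi<k .
\end{equation}

\begin{proposition}\label{pChart}
There is an open immersion $U\to\sD$ under which $A=\cc[z]/(P)$, $\ba=(a_1,a_2)$, $\sJ=(g,z-\zeta)$ and $\varphi=\Phi/g$. On its image, $r$ and $g$ are coprime.
\end{proposition}

\begin{proof}
A pair $(Y,z)$ determines $P,\ba,g,\zeta$ by these formulas, and $P(\zeta)\equiv0$ because $W\subset Z\times\pp^1$. As $g$ is not a zero divisor, the homomorphisms $\sJ(1)\to\sO$ are the fractions $\Phi/g$ with $\Phi\in A[t]$, $\deg_t\Phi<k$ and $(z-\zeta)\Phi\equiv0$ modulo $g$. Over $\cc[t]/(g)$, the polynomial $P$ is the product of the monic polynomials $z-\zeta$ and $(P(z)-P(\zeta))/(z-\zeta)$. So the last condition means that \eqref{ePhi} holds for a unique $r$. Since \eqref{eKey} is compatible with base change, all this holds in families and defines a morphism $U\to\sD$.

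Conversely, over $\sD$ the equations \eqref{eGraph} define subschemes $Y\subset Z\times\ff_1$ with resolutions
\[
0\to(\pi^*\sJ)(-1,1)\to\sO_{Z\times\ff_1}\to\sO_Y\to0 .
\]
The first map is injective at every point of $\sD$, as one sees by inverting $g$. Hence the family is flat. The resolution also gives $R\pi_*\sO_Y=\sO$ and shows that \eqref{eGraph} are all the linear equations of $Y$. On the open subset of $\sD$ where $\mu$ embeds $Y$ as an admissible curve, we thus obtain the inverse morphism.

If $r$ and $g$ had a common root $t_0$, then $(g\gamma-\Phi x_0)/(t-t_0)$ would be a torsion section of $f_*\sO_Y(1,0)$, non-zero on $W$. So $H^0(\sO_Y(1,-n))\neq0$ for all $n$. But the dual space $H^1(\sO_Y(-1,n-2))$ vanishes for $n\gg0$, because $R^1\pi_{2*}\sO_Y(-1,0)$ is a quotient of $R^1\pi_{2*}\sO_F(-1,0)=0$.
\end{proof}

If $P$ has simple roots $z_i$, then $Y$ is the union of the curves $C(\ba(z_i),\varphi_i)$, where $\varphi_i=\Phi(z_i,t)/g$. Since $r$ is the coefficient of $z^k$ in $\Phi$, Lagrange interpolation gives
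\begin{equation}\label{eLagrange}
\frac rg=\sum_i\frac{\varphi_i}{P'(z_i)} .
\end{equation}
The curves $Y$ with $(Y,a_1)\in U$ form an open subset of $H$, which we call a \emph{standard chart}. It is isomorphic to an open subset of $\{a_1=z\}\subset\sD$. If $\pi_1$ embeds $W$ and $\ba$ embeds $Z$ in $\af^2$ as a curvilinear scheme, then $Y$ lies in a standard chart after a general linear change of $x_1,x_2$.

\section{Curves of special 't Hooft bundles}\label{sSpecial}

In this section we describe the closed set $H_s\subset H$ of curves lying on a surface $S\in|h_1+h_2|=\pp^7$. By Proposition \ref{pSerre}, $h^0(\sI_Y(1,1))=1$ on $H_s$, so $S$ is unique and depends regularly on $Y$. In $H\times\pp^7$ the condition $Y\subset S$ is given by $h^0(\sO_Y(1,1))=3k+2$ equations. Hence
\begin{equation}\label{eLowerS}
\dim_YH_s\ge k+7\qquad\text{for all }Y\in H_s .
\end{equation}

A general $S$ has equation $\sum c_ix_iy_i=0$ in suitable coordinates, with distinct $c_i$. Then $\pi_1|_S$ is the blowup of the three coordinate points. Consider the following two families in $H_s$.
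\begin{itemize}
\item $\sF'$: on such a surface, the exceptional line over the first point together with the strict transforms of $k$ general lines through the third.
\item $\sF''$: disjoint unions of $k$ fibres of $\pi_1$ over collinear points and a smooth rational curve of bidegree $(k,1)$.
\end{itemize}
The first is parametrized by the choice of the coordinates, the $c_i$ and the lines, so it is irreducible, of dimension $k+7$. The second is irreducible of dimension $(k+2)+(2k+2)=3k+4$. Let $H'$ and $H''$ be their closures in $H$. Neither contains the other, since $H''$ has the larger dimension and all its surfaces $S$ are reducible.

\begin{lemma}\label{lIrreducible}
If $S$ is irreducible, then $Y$ lies in a standard chart, and $H'$ is the only component of $H_s$ through $Y$.
\end{lemma}

\begin{proof}
The surface $S$ contains finitely many fibres of $\pi_i$, and away from them $\pi_i|_S$ is an open immersion. So in general coordinates $\pi_1$ embeds $W$. Likewise $\pi_2$ embeds a general fibre $f^{-1}(t)\cong Z$, which means that $a_2-ta_1$ generates $A$. This gives the chart.

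It also follows that $S$ is rational with finitely many singular points. Hence it is normal, with countable class group. Adjunction gives
\[
0\to\sO_S\to\sO_S(Y)\to\sO_Y(1,-1)\to0 ,
\]
and $h^0(\sO_Y(1,-1))=h^0(\sO_W)=k$ by \eqref{eAdm}. So $\dim|Y|=k$, and the admissible curves on $S$ depend on at most $k$ parameters. By \eqref{eLowerS}, every component of $H_s$ through $Y$ dominates $\pp^7$. It therefore suffices to show that $Y\in H'$ when $S$ is general.

Choose $\sE\in\rho^{-1}(Y)$, with sections $s_i$ of $\sE(h_i)$, and let $\tilde Y$ be the zero scheme of $s_2$. As $S=\{s_1\wedge s_2=0\}$ is smooth, $Y$ and $\tilde Y$ are disjoint. By symmetry $\dim|\tilde Y|=k$. The moving parts of $|Y|$ and $|\tilde Y|$ are thus non-zero, nef and orthogonal. By the Hodge index theorem they are proportional and have square zero. So the moving part of $|Y|$ is $|kR|$ for a pencil $|R|$ with $R^2=0$, and $R$ is a conic by adjunction. The fixed part has bidegree $(0,1)$, and it is orthogonal to $R$ because it misses $\tilde Y$. Hence $Y\in H'$.
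\end{proof}

\begin{lemma}\label{lReducible}
The intersection of $H''$ with any standard chart is smooth. If $S$ is reducible, then either $Y$ belongs to $H''$ and to a standard chart, or $k=2$ and $\ba$ does not embed $Z$ as a curvilinear scheme.
\end{lemma}

\begin{proof}
In $\{a_1=z\}\subset\sD$ consider the closed subset
\begin{equation}\label{eSecond}
\zeta=c\in\cc,\qquad P=(z-c)Q(z),\qquad a_2\in\langle1,z,Q\rangle ,
\end{equation}
where $Q,g,r$ are arbitrary. It is an affine space of dimension $3k+4$, and it contains the members of $\sF''$ lying in the chart. On it $\Phi=rQ$, so its general point in the chart belongs to $\sF''$. Thus \eqref{eSecond} defines $H''$ in the chart, which proves the first claim.

Let $S=T_1+T_2$ with $T_i\in|h_i|$. Take general coordinates, and let $T_2$ consist of the flags whose line passes through $(p_1,p_2)\in\af^2$. Let $D\subset T_2$ be as in Lemma \ref{lScroll}, of bidegree $(d_1,d_2)$, and let $D'\subset T_1$ be the residual divisor. On a general fibre $f^{-1}(t)\cong Z$, the surface $T_2$ cuts out a scheme of length $d_2$ with equation
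\[
v=(a_2-p_2)-t(a_1-p_1).
\]

If $D'h_1>0$, then $D'h_2\le1$ by Lemma \ref{lScroll}(a), so $d_2\ge k$. Part (b) gives $d_1\le1$ and $(k-1)^2\le k$. So $k=2$. Moreover $\ba$ is not a curvilinear embedding, since a general line through $(p_1,p_2)$ would then cut out length at most one.

If $D'h_1=0$, then $d_1=k$, and (b) forces $d_2=1$. So $D'=\pi_1^{-1}(Z')$ for a collinear scheme $Z'$ of length $k$. The scheme $W$ misses $D'$, so it lies in $T_2$. As $\pi_1|_{T_2}$ is the blowup of $(p_1,p_2)$, it embeds $W$. The function $v$ vanishes at a single point of $Z$ and generates its maximal ideal. Away from this point $\ba$ identifies $Z$ with a part of $Z'$, because $\gamma=0$ on $D'$. Hence $\ba$ is a curvilinear embedding, and $Y$ lies in a standard chart.

In this chart let $Q(z)$ be the equation of $Z'$, and write $P=(z-c)Q$. Collinearity gives $a_2\in\langle1,z,Q\rangle$. Since $\gamma=0$ on $D'$, the polynomial $Q$ divides $\Phi$, so $\Phi=rQ$. As $r$ is invertible modulo $g$, formula \eqref{ePhi} gives $\zeta=c$. Thus \eqref{eSecond} holds.
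\end{proof}

We denote by $P_\zeta(z)$ the characteristic polynomial of $\zeta$ acting on $\cc[t]/(g)$. For a curve of $\sF'$, the scheme $W$ has one point on each conic, so $P_\zeta$ divides $P$. Moreover all the centres lie on the line joining the first two blown-up points, because the fibre of $\pi_2$ over this line meets every component. By continuity, for all $(Y,z)\in U$ with $Y\in H'$,
\begin{equation}\label{eFirst}
P=(z-z_0)P_\zeta\ \text{ for some }z_0,\qquad 1,a_1,a_2\ \text{are linearly dependent}.
\end{equation}

\begin{lemma}\label{lFirstSmooth}
If $k\ge3$, the intersection of $H'$ with any standard chart is smooth.
\end{lemma}

\begin{proof}
By \eqref{eFirst}, $a_2=\alpha z+\beta$. The shears $x_2\mapsto x_2+\alpha x_1+\beta x_0$ preserve the chart. So the intersection is $\af^2\times X$, where $X$ is the part with $a_2=0$ and has dimension $k+5$. We will embed $X$ locally in a smooth hypersurface of $\af^{k+6}$.

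For $Y\in X$ the surface $S$ contains the line $y_0=y_1=0$. So it has an equation $y_0l_0(x)+y_1l_1(x)$, with $(l_0,l_1)$ unique up to a scalar. Put
\[
\lambda(t)=l_0(0,1,t),\qquad\nu(t)=l_1(0,1,t),\qquad q(z)=l_1(1,z,0)-z\,l_0(1,z,0).
\]
For linear polynomials write $\lambda=\lambda_0+\lambda_1t$ and $[\lambda,\nu]=\lambda_0\nu_1-\lambda_1\nu_0$. Let $\delta=[\lambda,\nu]$, and let $N=\prod\lambda(t_i)$, where $t_1,\dots,t_k$ are the roots of $g$.

Suppose first that $Y\in X\cap\sF'$. Substituting \eqref{eMu} in the equation of $S$ and dividing by $t$, we find
\begin{equation}\label{eOnS}
(z\lambda-\nu)\,\gamma=q(z)\,x_0\qquad\text{on }Y .
\end{equation}
Restricting to $W$ gives
\begin{equation}\label{eMobius}
\zeta\lambda\equiv\nu\pmod g .
\end{equation}
The $k\geq3$ numbers $z_i=\zeta(t_i)$ are distinct, so $\delta\ne0$ and $z_i=\nu(t_i)/\lambda(t_i)$. Consequently
\[
z_i\lambda(t)-\nu(t)=-\frac{\delta\,(t-t_i)}{\lambda(t_i)},\qquad
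P'(z_i)=(z_i-z_0)\,\frac{\delta^{k-1}g'(t_i)}{N\lambda(t_i)^{k-2}} .
\]
On the line of $Y$, equation \eqref{eOnS} gives $q(z_0)=0$, so $q=(z-z_0)(c-\lambda_0z)$ for some $c$. On the conics it gives $\varphi_i=q(z_i)/(z_i\lambda-\nu)$. Taking residues in \eqref{eLagrange}, we see that
\[
\delta^kr=N\lambda^{k-2}(\lambda_0\nu-c\lambda)
\]
holds at every $t_i$. It holds identically, both sides having degree $<k$. Hence there is a linear polynomial $\eta$ with
\begin{equation}\label{eHyper}
r=\lambda^{k-2}\eta,\qquad\delta^{k-1}[\lambda,\eta]=N\lambda_0 .
\end{equation}

Now let $Y\in X$ be arbitrary. By continuity \eqref{eMobius} still holds. If $\lambda=0$, then $\nu=0$ and $x_0$ divides the equation of $S$. As $x_0$ is not a zero divisor on $Y$, this contradicts Lemma \ref{lScroll}(c). So near $Y$ we may normalize one coefficient of $\lambda$ to be $1$. Multiplication by $\lambda^{k-2}$ is then injective at each point, so \eqref{eHyper} holds near $Y$ with $\eta$ regular. Since $r$ is prime to $g$ and $k\ge3$, we have $N\neq0$.

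We obtain a morphism $(g,z_0,\lambda,\nu,\eta)$ from a neighbourhood of $Y$ in $X$ to $\af^{k+6}$. It is injective on tangent spaces, because \eqref{eMobius}, \eqref{eFirst} and \eqref{eHyper} recover $\zeta$, $P$ and $r$ regularly where $N\ne0$. Its image lies in the hypersurface $\delta^{k-1}[\lambda,\eta]=N\lambda_0$, which is smooth where $N\neq0$. Indeed, if $\delta\ne0$, the derivative of the equation in $\eta$ is non-zero. If $\delta=0$, then $\lambda_0=0$, the normalization is $\lambda_1=1$, and the differential is $\pm N\,d\lambda_0$. Therefore $\dim T_YX\le k+5$.
\end{proof}

\begin{proposition}\label{pSpecial}
For $k\ge2$, the irreducible components of $H_s$ are $H'$ and $H''$, and both are smooth.
\end{proposition}

\begin{proof}
For $k\ge3$ this follows from the three lemmas above. Let $k=2$.

Every $Y\in H$ lifts to $U$ in general coordinates. Indeed, $Z$ is a locally complete intersection of length three, so $A$ has a generator. If $\pi_1$ did not embed $W$, it would map it to a reduced point. The only curve in $\pi_1(Y)$ would then be a line $\ell$, and $W\subset\pi_1^{-1}(\ell)$. This gives $d_1=2$ in Lemma \ref{lScroll}(a), a contradiction.

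The conditions $\{\zeta\in\cc\}$ and $\{P_\zeta\mid P\}$ each define a copy of $\af^{13}$ in $\sD$, and the two copies cover $\sD$. The preimage of $H''$ in $U$ has dimension $13$ and lies in the first copy, so it is smooth. The preimage of $H'$ has dimension $12$. By \eqref{eFirst} it lies in the quadric hypersurface of the second copy where $1,a_1,a_2$ are dependent. This quadric is singular only where $\ba$ is constant, which Lemma \ref{lScroll}(c) excludes. So $H'$ is smooth.

Finally, $Z$ has finitely many subschemes of length two, and contracting one of them imposes two linear conditions on $\ba$. So the exceptional curves of Lemma \ref{lReducible} depend on at most $10-2=8$ parameters. By \eqref{eLowerS} they contribute no further component.
\end{proof}

\section{Moduli spaces of 't Hooft bundles}\label{sModuli}

In this section we carry the results back to bundles. By Proposition \ref{pSerre}, taking preimages under $\rho$ preserves irreducible components and smoothness, and raises dimensions by $k$. Moreover $MI_s(k)=\rho^{-1}(H_s)$.

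\begin{proof}[Proof of Theorem \ref{tMain}]
Part (1) is Proposition \ref{pSpecial}, with $MI_s'(k)=\rho^{-1}(H')$ and $MI_s''(k)=\rho^{-1}(H'')$. Part (2) follows from Proposition \ref{pComponents} and Corollary \ref{cSmooth}.

For (3), suppose that $MI_H(k)$ is smooth at a special bundle $\sE$. Then only one of its components passes through $\sE$. By (2) it is a component of both $MI^1(k)$ and $MI^2(k)$, so $MI_s(k)$ has dimension $5k+2$ at $\sE$. By (1) this forces $k=2$ and $\sE\in MI_s''(2)$. As the singular locus is closed, it contains $MI_s'(2)$ when $k=2$, and all of $MI_s(k)$ when $k\ge3$. Away from $MI_s(k)$, the space $MI_H(k)$ coincides locally with one of the $MI^i(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tFalse}]
Let $Y$ be the curve of Corollary \ref{cExample}. Every $\sE\in\rho^{-1}(Y)$ lies on two components of $MI^1(k)$. For $k\ge3$ it is not special, so it is a singular point of $MI_H(k)$ outside $MI_s(k)$. For $k=2$, the variety $MI_s''(2)$ has dimension $12$ and is therefore a component of $MI_H(2)$. Its general point is a smooth point of $MI_H(2)$.
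\end{proof}

\end{document}
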